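\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A spectrum of zero measure and full dimension for light in a fractal waveguide network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly the spectral type of an infinite Vicsek network of diamond shaped monomode waveguides. The staggered localized modes known for this network are shown to give all of its eigenvalues, but not all of its states. The remaining states form four channels along the axes, with purely singular continuous spectrum. The allowed wave vectors make up a Cantor set of zero Lebesgue measure. This set nevertheless has Hausdorff dimension one near each of its points. In fact, the density of modes seen by a dipole at the center diverges no faster than a power of the logarithm of the resolution, at almost every frequency that the dipole excites. The derivation combines a two parameter renormalization map with Bessel's inequality, and uses no numerical input.
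\end{abstract}

\maketitle

\section{Introduction}

Interference can halt a wave in a medium that is classically open to it. The effect was first understood for electrons~\cite{anderson} and later for light~\cite{john}. Networks of single mode waveguides offer a simple setting for it, since their gaps and trapped modes come from connectivity alone~\cite{zhang}.

Pal, Patra, Saha and Chakrabarti~\cite{pal}, following an electronic study~\cite{biplab}, examined a Vicsek network built from diamond shaped loops. Each stage of their real space renormalization group (RSRG) yields a finite set of wave vectors $k$ that carry localized modes, on clusters that grow with the stage. We write $Z$ for the set of all values of $\cos k$ obtained in this way. Their construction leaves three questions open. Is the list $Z$ complete? Do these modes account for all the light? How large is the spectrum?

General results do not settle these questions. Sabot~\cite{sabot1,sabot2} proved that compactly supported modes are complete for almost every way of growing a nested fractal. The network of Ref.~\cite{pal}, grown about a fixed center, turns out to be one of the exceptions. If the diagonals of every cell are added, the renormalization reduces to a cubic polynomial~\cite{zhou,csw}, whose hyperbolic Julia set has dimension below one. Without diagonals one is left with a rational map in two variables. For the comparable map of the Basilica group, Bedford, Dang, Grigorchuk and Lyubich~\cite{basilica} found an invariant Chebyshev interval and a spectrum of \emph{positive} measure. Zero measure is known for graphs that are aperiodic along a line~\cite{dfs,band}. For the Thue--Morse chain, whose spectrum has zero measure, Liu and Lv~\cite{liu} have proved full Hausdorff dimension.

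We answer all three questions. Let $\Sigma$ be the spectrum in the variable $\cos k$, and let $\mu$ be the spectral measure of a dipole on the central diamond. We prove the following.

\begin{enumerate}
\item[(i)] The set of eigenvalues is exactly $Z$, and the eigenspaces are spanned by compactly supported modes. Their orthogonal complement consists of four channels, each with simple and purely singular continuous spectrum.
\item[(ii)] $\Sigma=\overline Z=\operatorname{supp}\mu$, and this is a Cantor set of zero Lebesgue measure.
\item[(iii)] There is an absolute constant $C$ such that, for $\mu$-almost every $E$ and all $\eta<\eta_0(E)$,
\begin{equation}\label{main}
\mu([E-\eta,E+\eta])\le\eta\,(\ln 1/\eta)^{C}.
\end{equation}
Hence $\Sigma\cap U$ has Hausdorff dimension one for every open set $U$ that meets $\Sigma$.
\end{enumerate}
The main result is (iii), taken together with (ii). We know of no earlier fractal network shown to have both properties.

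Several tools are borrowed. Building localized modes by exchanging twin branches is familiar from Refs.~\cite{malozemov,sabot1}. We exclude eigenvalues by the two block argument of Gordon and S\"ut\H{o}~\cite{gordon}, and absolutely continuous spectrum by comparison with limits at infinity, in the spirit of Refs.~\cite{lastsimon,pearson}. Section~\ref{growth} adapts subordinacy theory~\cite{jl} to a branching geometry. The step that is specific to this work is the use of Bessel's inequality in Sec.~\ref{flow} to keep the RSRG orbit away from resonances.

Section~\ref{model} sets up the model and the recursion relations. Section~\ref{results} derives (i)--(iii), and Sec.~\ref{end} concludes.

\section{The model and the method}\label{model}

\subsection{The wave equation and its symmetries}

Let $G_0$ be one diamond, a loop of four waveguides of unit length. To form $G_{n+1}$, attach a copy of $G_n$ by one corner to each corner of a central copy. The four outermost vertices are the new corners. The infinite network $G$ is the union of the $G_n$ about a common center.

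Put $z=\cos k$. For $\sin k\ne0$, flux conservation at a vertex $x$ reads
\begin{equation}
\sum_{D\ni x}J_D(x)=0,\qquad J_D(x)=zf(x)-\tfrac12[f(x')+f(x'')],
\end{equation}
where $x',x''$ are the neighbors of $x$ in the diamond $D$. We call $J_D$ the current. The equation is $Pf=zf$, where $P$ averages over neighbors and is self-adjoint for the norm $\|f\|^2=\sum_D\sum_{x\in D}|f(x)|^2$. On each interval $j\pi<k<(j+1)\pi$, the wave operator is unitarily equivalent to the corresponding function of $P$~\cite{pank}. We therefore study $P$, leave aside $k=j\pi$, and write $E$ for real values of $z$.

Deleting the edges of the central diamond of $G_n$ leaves four copies of an \emph{arm} $A_n$, which runs from a root to a tip. The arm $A_0$ is a point. Every noncentral diamond of $G$ is the center of a largest copy of some $G_n$, and we call $n$ its \emph{order}. Two opposite arms of this copy, the \emph{side arms}, end in free tips. The other two are axial. Number the diamonds along a half axis by $0,1,2,\dots$. The order of diamond $j$ is then the exponent of $3$ in $j$. Consecutive multiples of $3^n$ are joined by two copies of $A_n$ placed tip to tip.

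A function is \emph{symmetric at} $D$ if it is unchanged when the side arms of $D$ are exchanged. Let $\HH_D$ consist of the functions that are supported on these side arms, odd under their exchange, and symmetric at all diamonds inside them. The spaces $\HH_D$ are finite dimensional, invariant and mutually orthogonal. By induction on the order, their orthogonal complement consists of the functions symmetric at every noncentral diamond. We call such functions symmetric.

The \emph{data} of a function on an arm are $(u,q)$. Here $u$ is the value at the root, and $q$ is the mean over the two neighbors of the root in the parent diamond. That diamond enters the root equation only through the current $zu-q$. For real $\xi$, let $H^\xi$ act on symmetric functions on the infinite arm, with $q=\xi u$ and with the root counted twice in the norm. Decomposing under rotations about the center gives
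\begin{equation}\label{split}
P\simeq H^{1}\oplus H^{0}\oplus H^{0}\oplus H^{-1}\oplus\bigoplus_D P|_{\HH_D}.
\end{equation}
The first four terms are the channels. The copies of $H^0$ are dipole channels, with amplitudes $(1,0,-1,0)$ on the central diamond. If $D$ has order $n$, then $P|_{\HH_D}$ is the $\xi=0$ problem on $A_n$ with a free tip. Let $\mu^\xi$ be the spectral measure, for $H^\xi$, of the vector that evaluates a function at the root. We set $\mu=\mu^0$.

\subsection{The RSRG scheme}

We show by induction that a symmetric solution on $A_n$ is determined by its data, and that at the tip
\begin{equation}\label{tip}
\text{value}=a_nu-c_nq,\qquad \text{current}=b_nu-d_nq,\qquad a_nd_n-b_nc_n=1 .
\end{equation}
This will hold as long as $d_j\neq0$ for $j<n$. The starting values are $a_0=d_0=1$, $b_0=z$, $c_0=0$. Dropping the index $n$, define
\begin{equation}\label{defs}
p=ab,\quad y=ad,\quad h=2y-1,\quad \rho=b/d,\quad t=2+4y(\rho^2-1)=4p\rho-2h .
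\end{equation}
Note that $p=y\rho$, $\rho cd=y-1$ and $4pcd=h^2-1$.

Two arms joined at their tips have equal values and opposite currents there. So data $(u,q)$ leaving one diamond produce the data
\begin{equation}\label{pass}
\tilde u=hu-2cd\,q,\qquad \tilde q=2pu-hq
\end{equation}
at the facing corner of the diamond $3^n$ places away.

By Eq.~\eqref{tip}, a free tip requires $q=\rho u$. Consider a diamond of order $n$ with the value $q$ on its side corners. Its near and far axial corners must then carry $\rho q-v$ and $\rho q+v$, which defines $v$. At the root we likewise write $u=\rho q+v$. By Eq.~\eqref{pass}, the pair $(q,v)$ is carried from diamond $0$ to $3^n$, and from $3^n$ to $2\cdot3^n$, by the same matrix
\begin{equation}\label{T}
T=\begin{pmatrix}t/2&2p\\ *&t/2\end{pmatrix},\qquad \det T=1 .
\end{equation}
One more copy of $A_n$ leads from diamond $3^n$ to the tip of $A_{n+1}$. This gives Eq.~\eqref{tip} at the next stage, denoted by primes, with
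\begin{equation}\label{abd}
a'=a(t+1),\qquad b'=b(t-1),\qquad d'=d(t+1-2\rho^2).
\end{equation}
Substitution in Eq.~\eqref{defs} yields
\begin{align}
p'&=p(t^2-1), & \rho'&=\frac{\rho(t-1)}{t+1-2\rho^2},\label{prho}\\
t'-2&=\frac{(t-2)(t+1)[(t+1)^2-4\rho^2]}{t+1-2\rho^2}, &
t'+2&=\frac{(t-1)[(t^2-1)(t+2)-4\rho^2t]}{t+1-2\rho^2}.\label{tpm}
\end{align}
An equivalent form is
\begin{equation}\label{cheb}
t'=t^3-3t+4p'(\rho'-\rho).
\end{equation}
The line $\rho=0$ is invariant. On it the map is the Chebyshev map $2\cos\theta\mapsto2\cos3\theta$.

A real $E$ is \emph{resonant} if some $d_n(E)$ vanishes, and \emph{regular} otherwise. The resonant points are countable.

The condition of Ref.~\cite{pal} says that a copy of $G_n$ with corner amplitudes $(1,0,-1,0)$ draws no current. In our notation this is $b_n=0$. Indeed,
\[
b_1=\cos3k,\qquad b_2=\cos3k\,(2\cos8k-\cos2k)/\cos2k
\]
reproduce the equations found there. Thus $Z$ is the set of $E$ at which some $b_n$ vanishes before any resonance has occurred. At such a point $(t_n,\rho_n)=(-2,0)$. This is a fixed point with $d'=-d$, so every point of $Z$ is regular.

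On $A_n$ with a free tip and $q=\xi u$, the Green's function at the root is $1/(\rho_n-\xi)$. Its moments agree with those of $\mu^\xi$ to an order that grows with $n$. Hence $\rho_n\to m$ in the upper half plane, where
\begin{equation}\label{weyl}
\int\frac{d\mu^\xi(E)}{z-E}=\frac1{m(z)-\xi},\qquad \im m>0 .
\end{equation}

Let $\psi$ and $\phi$ be the symmetric solutions with data $(1,0)$ and $(0,1)$. Differentiate, with respect to $\mu^\xi$, the spectral measures that link the root to the other vertices. For almost every $E$ this gives a solution equal to one at the root, which is $\psi+\xi\phi$ when $E$ is regular. Projection on the cyclic subspace of the root then gives Bessel's inequality,
\begin{equation}\label{bessel}
\int_K|\langle\zeta,\psi+\xi\phi\rangle|^2\,d\mu^\xi\le\nu_\zeta(K)\le\|\zeta\|^2 .
\end{equation}
Here $\zeta$ is any finitely supported vector, $\nu_\zeta$ is its spectral measure, and $K$ is any Borel set of regular points.

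\section{Results and discussion}\label{results}

\subsection{The complete list of localized modes}\label{list}

We first dispose of the resonances. Let $n\ge1$ be the first index with $d_n(E)=0$. We claim that
\begin{equation}\label{arith}
2p_n\notin\{0,1,-1\}.
\end{equation}
The solution $\phi$ shows that $E$ is an eigenvalue of $P$ on $A_n$ with the root deleted. This matrix has real spectrum and entries in $\{0,\frac14,\frac12\}$. So $E$ is algebraic, all its conjugates are real, and $|E|_3\le1$ for an extension $|\cdot|_3$ of the $3$-adic absolute value. Write $\alpha\equiv\beta$ for $|\alpha-\beta|_3<1$. We show that every stage up to $n$ falls in one of the classes
\[
\text{(I)}\ \ |\rho|_3=1;\qquad \text{(II)}\ \ \rho\equiv0,\ y\equiv1;\qquad \text{(III)}\ \ 1<|\rho|_3\le\infty,\ |p|_3=1 .
\]
Stage $0$ is in (I) or (II). With $\tau=t+1=3+4y(\rho^2-1)$, the recursion is
\[
\rho'=\rho\,\frac{\tau-2}{\tau-2\rho^2},\qquad y'=y\tau(\tau-2\rho^2),\qquad p'=p\tau(\tau-2).
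\]
In class (II) we have $\tau\equiv-1$, and the class is preserved. In class (III), with $\rho$ finite, $|\tau|_3=|\rho|_3$, and the next stage is in (I).

In class (I), the numbers $\tau-2$ and $\tau-2\rho^2$ differ by $2(\rho^2-1)$. They cannot both vanish, since $\rho^2=1$ forces $\tau=3$. If their absolute values are equal, the class is preserved. Otherwise the larger absolute value is $|\rho^2-1|_3\le1$. Then $\tau\equiv2$ or $\tau\equiv2\rho^2$, so $4y(\rho^2-1)\equiv\tau$ is a unit. If $\tau-2$ is the smaller number, then $y'\equiv-2y(\rho^2-1)\tau\equiv1$, and we reach (II). If $\tau-2\rho^2$ is the smaller, then $|p'|_3=1$, and we reach (III). This completes the induction. Since $\rho_n=\infty$, we get $p_n\ne0$.

At stage $n-1$ we have $\tau=2\rho^2$, which gives $p_n=\rho^3(2\rho^2-3)$. If $2p_n=\pm1$, then $\omega=\pm1/\rho$ solves $\omega^5+6\omega^2-4=0$. This quintic has no rational root, and modulo $3$ it is a linear factor times an irreducible quartic. It is therefore irreducible. Its derivative has only two real zeros, so it has nonreal roots. But $\omega\in\mathbb Q(E)$ has only real conjugates. This proves Eq.~\eqref{arith}.

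Now let $f$ solve $Pf=Ef$ on $G$ and be symmetric at all diamonds of order below $n$. We show that $f=0$. Since $d_n=0$ and $b_n\neq0$, the side corners of every diamond of order $n$ carry the value zero.

A diamond of higher order, or the central one, faces a diamond of order $n$ in each of the four directions. By Eq.~\eqref{pass} with $h=-1$ and $\tilde q=0$, its corner values satisfy
\[
\tfrac12(u_{i-1}+u_{i+1})=-2p_nu_i .
\]
Averaging on a four-cycle has eigenvalues $0,\pm1$, so these values vanish by Eq.~\eqref{arith}. Thus $f$ vanishes up to the facing corners of the diamonds of order $n$.

The other axial corner of a diamond of order $n$ has data $(u,0)$. It leads either to a free tip or to another diamond of order $n$. Accordingly $b_nu=0$ or $2p_nu=0$, so $u=0$. The side arms now have data $(0,0)$, and $f=0$.

Hence a resonant $E$ admits no nonzero solution in the four channels, nor in any $\HH_D$ of order at least $n$. In lower orders an eigenvalue would require $E\in Z$, which is impossible. The eigenvalues of the spaces $\HH_D$ are therefore exactly the points of $Z$.

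It also follows that, for every real $E$, a channel solution that vanishes at the root vanishes everywhere. Applying the eigenfunction expansion to a vector orthogonal to the cyclic subspace of the root shows that this vector is zero. So the root is cyclic in each channel.

It remains to exclude regular eigenvalues in the channels. Put $N=3^n$, and use subscripts on $q,v$ for the diamond. For $\xi=0$, Eq.~\eqref{T} gives $v_N=t_n/2$ and $v_{2N}=t_n^2/2-1$. These cannot both tend to zero. For $\xi=1$, Eqs.~\eqref{defs} and \eqref{pass} give
\[
\rho_n(1+\tilde u)=1+q_N,\qquad t_n=-2\rho_n+2(1+\rho_n)q_N,
\]
where $\tilde u$ is the value at the near corner of diamond $N$. A decaying solution would force $\rho_n\to1$ and $t_n\to-2$. But then $q_{2N}=t_nq_N-1\to-1$, a contradiction. The network is bipartite, so $z\mapsto-z$ takes care of $\xi=-1$. The four channels have no eigenvalues.

\subsection{Absence of absolutely continuous spectrum}\label{noac}

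We show that $m(E+i0)$ is real almost everywhere. Suppose it is not. Then there is $m_0=x_0+iy_0$, with $y_0>0$, that has the following property. For every $\delta>0$ there is a compact set $K$ of regular points, of Lebesgue measure $|K|>0$, on which $|m-m_0|<\delta$.

Take $\xi_\pm=x_0\pm y_0$. By Eq.~\eqref{weyl}, both measures $\mu^{\xi_\pm}$ have density $(1+O(\delta))/(2\pi y_0)$ on $K$. The two corresponding solutions have constant Wronskian, so at diamond $N=3^n$
\begin{equation}\label{wr}
|v^+_Nq^-_N-q^+_Nv^-_N|=2y_0 .
\end{equation}

As $n\to\infty$, the surroundings of this diamond converge to $G$ seen from its center. The spectral measures of the vectors that evaluate $v_N$ and $q_N$ therefore converge weakly to measures $\nu_v$ and $\nu_q$. By Eqs.~\eqref{split} and \eqref{weyl}, their Green's functions are
\[
\frac1{2m}\qquad\text{and}\qquad \frac14\Big(\frac1{m-1}+\frac1{m+1}\Big)=\frac1{2(m-1/m)} .
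\]
These have finite boundary values on $K$, so neither measure has a singular part there. With $\alpha=-\im(1/m_0)>0$, we obtain
\[
\nu_v(K)\le\frac{\alpha|K|}{2\pi}(1+O(\delta)),\qquad \nu_q(K)\le\frac{|K|}{2\pi(y_0+\alpha)}(1+O(\delta)).
\]
Integrate Eq.~\eqref{wr} over $K$, and apply the Cauchy--Schwarz inequality and Eq.~\eqref{bessel}. Under weak convergence, the upper limit of the mass of a compact set is at most its limiting mass. Hence
\[
2y_0|K|\le4\pi y_0\sqrt{\nu_v(K)\nu_q(K)}\,(1+O(\delta))\le2y_0|K|\sqrt{\frac{\alpha}{\alpha+y_0}}\,(1+O(\delta)).
\]
This is false for small $\delta$. All the measures $\mu^\xi$ are thus singular, and (i) is proved.

\subsection{The measure of the spectrum}

We first identify $\Sigma$. The measure $\mu$ is a weak limit of measures carried by $Z$, so $\operatorname{supp}\mu\subset\overline Z$.

Conversely, let $b_n(E)=0$. At diamond $j3^n$, the solution $\psi$ has $q=0$ and $v=(-1)^j$. It vanishes on all side arms of order at least $n$, and it is periodic along the axis. Cutting it off after $L$ periods gives a vector $f$ with $\|(H^0-E)f\|=O(1)$ and $\|f\|^2\ge cL$. So $E\in\operatorname{supp}\mu$. In particular, each localized wave vector also carries an undamped wave along the axes.

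Outside $\operatorname{supp}\mu$ the function $m$ is meromorphic. There $H^{\pm1}$ could only have eigenvalues, and these have been excluded. Thus $\Sigma=\overline Z=\operatorname{supp}\mu$. This set has no isolated points, because $\mu$ has no atoms.

The functions $(\rho_n-i)/(\rho_n+i)$ are bounded in the upper half plane and converge there to $(m-i)/(m+i)$. Their boundary values therefore converge weakly in $L^2(dE/(1+E^2))$. All of them have modulus one, and by Sec.~\ref{noac} so does the limit. The convergence is therefore strong.

Along a subsequence, both $\rho_n$ and $\rho_{n+1}$ then tend to $m$ almost everywhere. By boundary uniqueness for analytic functions, $m\notin\{0,\pm1,\infty\}$ almost everywhere. Now Eq.~\eqref{prho} gives
\begin{equation}\label{drho}
\rho'-\rho=\frac{2\rho(\rho^2-1)}{t+1-2\rho^2}.
\end{equation}
So $|t_n(E)|\to\infty$ along the subsequence, for almost every $E$.

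Fix such an $E$ and a large $n$ in the subsequence. On a small complex disk around $E$, $\rho_n$ stays close to $m(E)$ and $|t_n|$ stays large. Equations~\eqref{tpm} and \eqref{drho} give inductively, for $j\ge n$,
\[
|t_{j+1}|\ge|t_j|^2,\qquad |\rho_{j+1}-\rho_j|=O(1/|t_j|).
\]
So $\rho_j$ converges uniformly on the disk and stays away from zero. Then $1/m$ is analytic there and real on the real axis, so $E\notin\Sigma$. This proves (ii).

\subsection{Local density of modes}\label{growth}

Fix a regular $E$. Let $Q_n(u,q)$ be the squared norm on $A_n$ of the solution with data $(u,q)$. Each diamond of the arm contributes its four corners, and the root is counted once more. Put
\[
\Psi_n=Q_n(1,0),\qquad \N_n=Q_n(1,0)+Q_n(0,1).
\]
The four arms around a diamond of order $n$ contribute
\begin{equation}\label{block}
2v^2Q_n(1,0)+2q^2[Q_n(\rho_n,1)+Q_n(1,\rho_n)].
\end{equation}
The difference $Q_{n+1}-Q_n$ is this expression at diamond $3^n$. We need two consequences, in which $c>0$ is absolute:
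\begin{equation}\label{geom}
\N_{n+2}\ge(1+c)\N_n,\qquad Q_n(1,\rho_n)\le2\N_{n+1}.
\end{equation}

For the first, note that $\Gamma=Q_{n+2}-Q_n$ contains the contributions of both diamonds $3^n$ and $2\cdot3^n$. The data $(1,0)$ give $v=t/2$ and $v=t^2/2-1$ there. The data $(\rho,1)$ give the same two values for $q$. Since $(t/2)^2+(t^2/2-1)^2\ge7/16$,
\[
\Gamma(1,0)\ge\tfrac78Q_n(1,0),\qquad \Gamma(\rho,1)\ge\tfrac78[Q_n(\rho,1)+Q_n(1,\rho)].
\]
The trace of $\Gamma$ is at least $\Gamma(1,0)$, and at least $\Gamma(\rho,1)/(1+\rho^2)$. Write $(0,1)=(\rho,1)-\rho(1,0)$ if $|\rho|\le1$, and $(0,1)=[(1,\rho)-(1,0)]/\rho$ otherwise. In both cases the trace is at least $c\N_n$.

The second inequality is immediate for $|\rho|\le1$. For $|\rho|>1$, sum Eq.~\eqref{block} over $\psi$ and $\phi$. Their values of $q^2$ add up to
\[
4p^2+h^2=4y^2\rho^2+(2y-1)^2\ge\rho^2/(1+\rho^2)\ge\tfrac12 ,
\]
which gives the claim.

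We next control the dependence of $\psi$ on $E$. For a symmetric source $g$ on $A_n$, let $R_ng$ solve $(E-H^0)f=g$ with $f=0$ at the root and no condition at the tip. Let $S_ng$ vanish at the root and solve the equation at all other vertices, including a free tip. By Green's identity, $S_ng-R_ng$ equals $\phi$ times the scalar product of $g$ with $\psi+\rho_n\phi$, up to sign. So Eq.~\eqref{geom} gives $\|S_n\|\le\|R_n\|+2\N_{n+1}$.

Eliminating the side arms leaves a three term recurrence along the axis. Variation of constants then splits $R_n$ into two parts. One is the direct sum of the operators $S_j$, $j<n$, of the side arms attached to the axis. The other has kernel $\phi(x)\psi(x')-\psi(x)\phi(x')$, restricted to $x'$ attached to the axis before $x$. Its Hilbert--Schmidt norm is at most $\N_n$. By induction and Eq.~\eqref{geom},
\[
\|R_n\|\le\N_n+\max_{j<n}\|S_j\|\le3\sum_{j\le n}\N_j\le C_0\N_n ,
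\]
with $C_0$ absolute.

For regular $E'$ we have $\psi_{E'}-\psi_E=(E-E')R_n\psi_{E'}$. Let $\eta_n=1/(3C_0\N_n)$. If $|E'-E|\le\eta_n$, then $\|\psi_{E'}-\psi_E\|\le\frac12\|\psi_E\|$ on $A_n$. The scalar product of the two solutions on $A_n$ is then at least $\Psi_n/2$. Apply Eq.~\eqref{bessel} to the vector representing the scalar product with $\psi_E$ on $A_n$, whose squared norm is at most $\Psi_n$. This gives
\begin{equation}\label{chris}
\mu([E-\eta_n,E+\eta_n])\le4/\Psi_n .
\end{equation}
Since $\mu$ is singular, its derivative is infinite $\mu$-almost everywhere. At such $E$, Eq.~\eqref{chris} forces $\Psi_n/\N_n\to0$.

This has a consequence for the RSRG orbit. For $\mu$-almost every $E$,
\begin{equation}\label{small}
p_n\to0\quad\text{along the stages with }|t_n|\le2 .
\end{equation}
To see this, suppose that $|t_n|\le2$ and $|p_n|\ge\delta$ infinitely often. At these stages $t-2=4p(\rho-1/\rho)$ keeps $\rho$ bounded, and $h$ and $cd$ are $O(|p|)$. Equations~\eqref{pass} and \eqref{block} then give $\N_{n+1}=O(p^2\N_n)$. On the other hand, for large $n$,
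\[
\Psi_{n+1}\ge8p^2Q_n(\rho,1)\ge2p^2\N_n ,
\]
because $\rho$ is bounded and $\Psi_n=o(\N_n)$. This contradicts $\Psi_{n+1}/\N_{n+1}\to0$.

\subsection{Flow of the RSRG parameters}\label{flow}

We now prove that, for $\mu$-almost every $E$,
\begin{equation}\label{goal}
|p_n|\ge n^{-2000}\qquad\text{for all large }n .
\end{equation}
In this subsection, the meaning of ``large'' and the implied constants may depend on $E$. The exponents are absolute and have not been optimized. Since $\mu$ has no atoms, we may assume that $E$ is regular and that no $p_n$ vanishes.

We use three families of test vectors in Eq.~\eqref{bessel}.

First, the numbers $t_n/2$, $2p_n$, $2p_n\rho_n$ and $h_n$ are combinations of the values of $\psi$ on diamond $3^n$. They are therefore bounded in $L^2(\mu)$.

Second, let $j<n$ and $N=3^j$. Equation~\eqref{pass} gives $q_{(i+1)N}-q_{(i-1)N}=4p_jv_{iN}$. Summing over even $i$ yields the exact identity
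\[
\frac{p_n}{p_j}=1+2\sum_{\substack{0<i<3^{n-j}\\ i\text{ even}}}v_{iN}.
\]
The terms evaluate $\psi$ on disjoint sets. The squared $L^2(\mu)$ norm of $p_n/p_j$ is therefore $O(3^{n-j})$.

Third, a side arm of diamond $3^n$ has data $2p_n(1,\rho_n)$. At the near corner of its own diamond $3^j$, $j<n$, the value of $\psi$ is $2p_n(h_j-2\rho_nc_jd_j)$. This too is bounded in $L^2(\mu)$.

Chebyshev's inequality and the Borel--Cantelli lemma now show that, for large $n$ and all $j<n$,
\begin{align}
&|t_n|,\ |p_n|,\ |p_n\rho_n|,\ |h_n|\le n,\label{b0}\\
&|p_n/p_j|\le n^2\,3^{(n-j)/2},\label{b1}\\
&|p_n\rho_nc_jd_j|\le n^2 .\label{b2}
\end{align}
The rest of the argument is deterministic and has five steps.

\emph{Step 1: the orbit cannot linger at a band edge.} Call a string of consecutive stages with $||t_j|-2|\le1/10$ a \emph{run}. Along a run, $|p|$ grows by a factor of at least $2.61>1.5\sqrt3$ per stage. By Eq.~\eqref{b1}, a run starting at a large stage $n$ cannot have length $L=\lceil6\ln n\rceil$. Since $10^L=O(n^{14})$, it follows that
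\begin{equation}\label{edge}
|t_n+2|+|\rho_n|\ge n^{-20},\qquad\text{and}\qquad |t_n-2|\ge n^{-20}\ \text{ if }|\rho_n|\le\tfrac12 .
\end{equation}
Indeed, at the fixed point $(-2,0)$ the map $(t,\rho)\mapsto(t',\rho')$ has derivative $\operatorname{diag}(9,3)$. Nearby it multiplies $|t+2|+|\rho|$ by at most $10$. For $t$ near $2$ and $|\rho|\le\frac12$, Eqs.~\eqref{prho} and \eqref{tpm} give $|\rho'|\le|\rho|$ and $|t'-2|\le10|t-2|$. A violation of either part of Eq.~\eqref{edge} would thus start a run of length $L$.

\emph{Step 2: $p$ cannot collapse in one stage.} We claim that $|t_n^2-1|\ge n^{-21}\min(1,p_n^2)$ for large $n$. This gives
\begin{equation}\label{drop}
|p_{n+1}|\ge n^{-21}\min(1,|p_n|)^3 .
\end{equation}
Suppose the claim fails at a large $n$. Then $t$ is close to $1$ or $-1$, and $p=o(1)$ by Eq.~\eqref{small}. From $t-2=4p(\rho-1/\rho)$, either $|\rho|$ is comparable to $|p|$, or it is comparable to $1/|p|$.

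If $t$ is close to $1$, then $|t+1-2\rho^2|$ is comparable to $1+\rho^2$. Both $t'+2$ and $\rho'$ are then $O(n^{-21})$, against Eq.~\eqref{edge}.

If $t$ is close to $-1$, then $t+1=o(\rho^2)$ in both cases. So $t'-2=O(n^{-21})$ and $\rho'=(1+o(1))/\rho$. When $\rho$ is large, this contradicts Eq.~\eqref{edge} at stage $n+1$. When $\rho$ is small, $\rho'$ is large. One more iteration then gives $t''-2=O(n^{-21})$ and $\rho''=o(1)$, which contradicts Eq.~\eqref{edge} at stage $n+2$.

\emph{Step 3: one small value of $\rho$ weakens all later side arms.} Put $\Lambda_n=\max_{j\le n}1/|\rho_j|$. For large $n$,
\begin{equation}\label{weak}
|p_n\rho_n|\le n^{23}/\Lambda_{n-1}.
\end{equation}
To prove this, let $j<n$ be large, with $|\rho_j|\le\frac12j^{-20}$. Equation~\eqref{edge} gives $|t_j+2|\ge\frac12j^{-20}$. Since $t+2=4(1-y)+4y\rho^2$ and $|y_j|\le j$, we get $|y_j-1|\ge j^{-20}/9$. Now $c_jd_j=(y_j-1)/\rho_j$, so Eq.~\eqref{b2} yields $|p_n\rho_n|\le9n^{22}|\rho_j|$. For every other $j<n$, the bound $|p_n\rho_n|\le n^{23}|\rho_j|$ follows from Eq.~\eqref{b0}.

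Call the stage $n$ \emph{quiet} if $\Lambda_n>n^{60}$.

\emph{Step 4: at a large stage that is not quiet, $|p_n|\ge n^{-207}$.} Let $n/2\le j<n$. Both $|\rho_j|$ and $|\rho_{j+1}|$ are at least $n^{-60}$. If $\rho_j^2\ge|t_j|+1$, then Eq.~\eqref{prho} gives $|\rho_{j+1}|\le(|t_j|+1)/|\rho_j|$. So in all cases $|\rho_j|\le2n^{61}$, and
\[
|t_j-2|=4|p_j|\,|\rho_j-1/\rho_j|\le12n^{61}|p_j| .
\]
Suppose that $|p_{j+1}|<n^{-207}$. Equation~\eqref{drop} gives $|p_j|\le n^{-62}$. Hence $|t_j-2|\le12/n$, and so $|p_j|<|p_{j+1}|$. If $|p_n|<n^{-207}$, we can repeat this backwards from $j=n-1$. The result is a run of length about $n/2$, which Step 1 forbids.

\emph{Step 5: quiet stages have an almost conserved quantity.} Let $n$ be large and quiet. By Eq.~\eqref{weak}, $p_j\rho_j=O(n^{-37})$ for $n<j\le2n$. Equations~\eqref{prho}, \eqref{cheb} and \eqref{b0} then give
\[
t_{j+1}=t_j^3-3t_j+O(n^{-35}),\qquad n<j<2n .
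\]
As in Step 1, it follows that $||t_j|-2|\ge n^{-20}$ for $j=n+1$ and $j=n+2$, since otherwise a run of length $L$ would start. Squaring gives
\[
t_{n+2}^2-4=(t_{n+1}^2-4)(t_{n+1}^2-1)^2+O(n^{-32}).
\]
By Eq.~\eqref{prho}, the quantity $W_j=(t_j^2-4)/p_j^2$ therefore satisfies
\[
W_{n+1}/W_{n+2}=1+O(n^{-12}).
\]
These errors are summable. If $n_0$ is large and all stages from $n_0$ to $n$ are quiet, then $W_{n+1}$ is comparable to $W_{n_0+1}$. Hence
\begin{equation}\label{cons}
|p_{n+1}|\ge c\,n^{-11}|p_{n_0+1}| .
\end{equation}

We can now finish. If $n$ is not quiet, Step 4 and Eq.~\eqref{drop} give $|p_{n+1}|\ge n^{-642}$. If $n$ is quiet, go back to the first stage $n_0$ of its quiet stretch. Step 4 at $n_0-1$ and two uses of Eq.~\eqref{drop} give $|p_{n_0+1}|\ge n_0^{-1947}$, and Eq.~\eqref{cons} applies. If the stretch reaches back beyond the threshold for large stages, take $n_0$ at that threshold, where $p_{n_0+1}$ is a fixed nonzero number. In every case Eq.~\eqref{goal} follows.

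\subsection{The dimension of the spectrum}

In what follows, $C$ denotes absolute constants. By Eqs.~\eqref{goal} and \eqref{b0}, the numbers $|p_n|^{\pm1}$, $|\rho_n|$, $|h_n|$ and $|c_nd_n|$ are at most $n^C$ for large $n$. Equations~\eqref{pass} and \eqref{block} then give $\N_{n+1}\le n^C\N_n$. They also give
\[
\Psi_{n+1}\ge\Psi_n+8p_n^2Q_n(\rho_n,1),
\]
and hence $\N_n\le n^C\Psi_{n+1}$. Together these imply $\N_{n+1}\le n^C\Psi_n$.

For $\eta_{n+1}<\eta\le\eta_n$, Eq.~\eqref{chris} now yields
\[
\mu([E-\eta,E+\eta])\le\frac4{\Psi_n}\le\frac{4n^C}{\N_{n+1}}\le12C_0\,n^C\eta .
\]
By Eq.~\eqref{geom}, $n=O(\ln1/\eta)$. This proves Eq.~\eqref{main}.

If an open set $U$ meets $\Sigma$, then $\mu(U)>0$. So $\Sigma\cap U$ contains a set $K$ of positive $\mu$-measure on which Eq.~\eqref{main} holds with a common $\eta_0$. By the mass distribution principle, $K$ has positive $\alpha$-dimensional Hausdorff measure for every $\alpha<1$. This completes the proof of (iii).

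Two physical consequences follow. First, covering $K$ by intervals of length $\eta$ takes at least $c\,\eta^{-1}(\ln1/\eta)^{-C}$ of them. Hence
\begin{equation}
c\,(\ln1/\eta)^{-C}\le\big|\{E:\operatorname{dist}(E,\Sigma)<\eta\}\big|\longrightarrow0\qquad(\eta\to0).
\end{equation}
The gaps fill the band, but an observer with resolution $\eta$ sees the allowed fraction shrink no faster than a power of $\ln1/\eta$.

Second, Eq.~\eqref{main} becomes uniform once an arbitrarily small part of the dipole's spectral weight is filtered out. The standard estimate of Strichartz and Last~\cite{last} bounds the return probability, averaged up to time $s$, by a constant times $\iint e^{-s^2(E-E')^2/4}\,d\mu(E)\,d\mu(E')$. For the filtered measure this is $O(s^{-1}(\ln s)^C)$. Up to the logarithm, this is the rate for a bounded spectral density.

\section{Concluding remarks}\label{end}

We have shown that the RSRG prescription of Ref.~\cite{pal} finds every eigenvalue of the diamond-Vicsek network with $\sin k\neq0$, and that these eigenvalues are dense in the spectrum. The localized modes coexist with four singular continuous channels, and light injected at the center lies entirely in those channels. The spectrum has zero measure and Hausdorff dimension one. The dipole measure misses absolute continuity by at most a power of a logarithm.

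The spectrum is the same set for every way of growing the network that leaves no boundary~\cite{sabot2}, so the statements on its measure and dimension hold for all such networks. We have not determined the best exponent in Eq.~\eqref{main}, or the dimensions of the spectral measures in the channels $\xi=\pm1$.

\end{document}
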